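# The differentiable Lawson–Simons sphere theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed submanifold of dimension $n\ge3$ in a unit sphere, with $|h|^2<2\sqrt{n-1}$, is diffeomorphic to the standard sphere. The constant is optimal, the codimension is arbitrary, and orientability is not assumed. For $n=3$ this is a conjecture of Lawson and Simons. In general it is the differentiable sphere theorem conjectured by Liu, Xu, Ye and Zhao. For hypersurfaces we also prove the conjectured convergence of mean curvature flow.

## 1. Introduction

Let $F:M^n\to\mathbb S^{n+q}$ be an immersion of a closed connected manifold in the unit sphere. Let $h$ be its second fundamental form and $H=\operatorname{tr}h$.

Lawson and Simons [LS] proved in 1973 that $M$ is a homotopy sphere if $|h|^2<\min\{n-1,2\sqrt{n-1}\}$. The constant $2\sqrt{n-1}$ cannot be increased. It is attained by the Clifford hypersurface $S^1\times S^{n-1}$ with principal curvatures $-(n-1)^{1/4}$ and $(n-1)^{-1/4}$.

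Two problems remained. Both are recorded in [LX1, Conjecture 2 and the paragraph after it].

* **Lawson–Simons conjecture.** If $n=3$ and $|h|^2<2\sqrt2$, then $M$ is diffeomorphic to $S^3$.
* **Liu–Xu–Ye–Zhao conjecture** [LXYZ]. If $|h|^2<2\sqrt{n-1}$, then $M$ is diffeomorphic to $S^n$. Moreover, mean curvature flow converges to a round point or a totally geodesic sphere.

### Previous results

To my knowledge, the best conditions of this kind known to give the standard sphere in arbitrary codimension are the following.

| Source | Hypothesis |
|---|---|
| Xu–Zhao [XZ] | $\lvert h\rvert^2<2\sqrt{n-1}$, $n=4,5,6$, oriented |
| Gu–Xu [XG, GX] | $\lvert h\rvert^2<2+\lvert H\rvert^2/(n-1)$, oriented |
| Lei–Xu [LX1] | $\lvert h\rvert^2<\gamma(n,\lvert H\rvert)$, $n\ge6$, for an explicit $\gamma>\frac{3n+3}{2n+6}\sqrt{n-1}$ with $\min\gamma\sim\frac32\sqrt n$ |
| Pu [P] | $\lvert h\rvert^2\le\sqrt{2n}$, $n\ge7$ |
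| Li–Xu–Zhao [LXZ] | $\lvert h\rvert^2\le4+\lvert H\rvert^2/(n-2)$, simply connected, $n\ge5$, $n\neq7,8$ |

For hypersurfaces, Lei and Xu [LX2] proved convergence of the flow with explicit constants exceeding $\frac95\sqrt{n-1}$, sharp for $n=10$.

Shiohama and Xu [SX] considered oriented $M$ satisfying
$$|h|^2<n+\frac{n|H|^2}{2(n-1)}-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)|H|^2}.\tag{1}$$
The minimum of the right side is $2\sqrt{n-1}$. They proved that $M$ is homeomorphic to $S^n$ if $n\ge4$, and is a spherical space form if $n=3$. Thus it remained to exclude exotic spheres for $n\ge7$ and nontrivial quotients in low dimensions.

### New results

**Theorem A.** *If $n\ge3$ and $|h|^2<2\sqrt{n-1}$, then $M$ is diffeomorphic to the standard sphere $S^n$. For $n=3$, the weaker hypothesis (1) suffices.*

The Veronese surface, with $|h|^2=4/3$, shows that $n\geq3$ is necessary.

**Theorem B.** *Let $n\ge5$ and $|h|^2\le\Lambda$, where $\Lambda<2\sqrt n$ and $\Lambda\le(n+8)/3$. Then the mean curvature flow starting at $F$ stays smooth up to a time at which the induced metric has positive isotropic curvature.*

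Since $n+8-6\sqrt{n-1}=(\sqrt{n-1}-3)^2$, the value $\Lambda=2\sqrt{n-1}$ is allowed for every $n\geq5$. For $n\ge16$, every $\Lambda<2\sqrt n$ is allowed.

**Theorem C.** *If $q=1$, $n\ge3$ and $|h|^2<2\sqrt{n-1}$, then mean curvature flow converges to a round point in finite time, or to a totally geodesic sphere as $t\to\infty$.*

We do not prove convergence of the flow for $q\ge2$, nor the differentiable theorem under (1) for $n\ge7$.

### The idea

X. Li [L] studies symmetric operators on the space of traceless symmetric two-tensors, through a partial trace shifted by a multiple of the full trace. He tests the operator on the eigentensors of a model space. In particular, three eigentensors of $\mathbb{CP}^2$ detect isotropic curvature [L, §4].

We apply this idea to the operator $\sum_\alpha\mathring h_\alpha\otimes\mathring h_\alpha$. Let $\psi$ be its largest trace on such a triple. Isotropic curvature is positive when $\psi<4$, but our hypothesis does not give this bound for $n\ge6$. We therefore follow the shifted quantity $(1-\theta)\psi+\theta|\mathring h|^2$ along mean curvature flow, and *let $\theta$ decrease in time*. The decrease absorbs the terms caused by higher codimension.

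Dimension three needs a separate argument. There we compare the expected numbers of critical points of height functions with those of the model $S^1\times S^{n-1}$.

### Results used

For matrices put $\langle S,T\rangle=\operatorname{tr}(S^{\mathsf T}T)$. Inner products of indexed families are summed over all indices. For tuples $S=(S_\alpha)$ and $T=(T_\alpha)$ of symmetric matrices, put
$$G(S)_{\alpha\beta}=\langle S_\alpha,S_\beta\rangle,\qquad C(S)_{\alpha\beta}=[S_\alpha,S_\beta],\qquad C(S,T)_{\alpha\beta}=[S_\alpha,T_\beta]+[T_\alpha,S_\beta].$$

**(F1)** [LL] One has $|G(S)|^2+|C(S)|^2\le\frac32|S|^4$.

**(F2)** [AB, Ba] Mean curvature flow of a closed submanifold of $\mathbb S^{n+q}$ exists for a short time and continues while $|h|$ stays bounded. With the natural metric connection in space and time,
$$(\nabla_t-\Delta)h_\alpha=\sum_\beta\langle h_\alpha,h_\beta\rangle h_\beta+\sum_\beta[h_\beta,[h_\beta,h_\alpha]]+2H_\alpha\,\mathrm{id}-nh_\alpha .$$

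**(F3)** A closed simply connected manifold of dimension $n\ge4$ with positive isotropic curvature is diffeomorphic to $S^n$.

Statement (F3) is a special case of the following classification. A closed manifold with positive isotropic curvature and no nontrivial incompressible $(n-1)$-dimensional space forms is diffeomorphic to a connected sum of standard quotients of $S^n$ and $S^{n-1}\times\mathbb R$. This is due to Hamilton and Chen–Zhu for $n=4$ [H3, CZ], Brendle for $n\ge12$ [Br], Chen for $9\le n\le11$ [C], and Brendle–Tsiamis for all $n\ge5$ [BT, Theorem 1.1].

The last two references are preprints. Since there are no exotic spheres in dimensions $5$ and $6$, Theorem A needs them only for $7\le n\le11$. Theorems B and C do not use (F3).

## 2. Simple connectivity

**Proposition 1.** *$M$ is simply connected if $n\in\{3,4\}$ and (1) holds, or if $n\ge5$ and $|h|^2<2\sqrt{n-1}$.*

### The case $n\ge5$

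We recall the argument of [LS]. Suppose that $\pi_1(M)\ne1$, and take a shortest noncontractible closed geodesic, with unit tangent $e_1$. Project an orthonormal basis of $\mathbb R^{n+q+1}$ onto the normal bundle of the geodesic in $M$. By the Gauss equation, the index forms of these fields sum to
$$\int\sum_{j\ge2}\bigl(2|h_{1j}|^2-\langle h_{11},h_{jj}\rangle-1\bigr)\le\int\Bigl(\frac{\sqrt{n-1}}2|h|^2-(n-1)\Bigr)<0 .$$
Here we used Cauchy–Schwarz and $\sqrt{n-1}\ge2$. This contradicts minimality.

### The case $n\in\{3,4\}$

For a symmetric $n\times n$ matrix $S$, define
$$\delta(S)=\begin{cases}|\det S|&\text{if $S$ has index $0$ or $n$},\\-|\det S|&\text{if $S$ has index $1$ or $n-1$},\\0&\text{otherwise.}\end{cases}$$
Let $z$ be a standard normal random variable. Put
$$m(y)=\mathbb E|z+y|^n,\qquad \Phi(x,r)=m(x+r)-r\,m'(x+r)\quad(x,r\ge0).$$
Equivalently,
$$\Phi(x,r)=\mathbb E\bigl[(Y-nr)\,Y|Y|^{n-2}\bigr],\qquad Y=z+x+r.\tag{2}$$

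**Lemma 2.** *Let $B$ be symmetric and traceless, with $|B|^2=n(n-1)r^2$ and $r\geq0$. For every $\eta\in\mathbb R$,*
$$\mathbb E\,\delta\bigl((z+\eta)\,\mathrm{id}+B\bigr)\ge\Phi(|\eta|,r).$$

*Proof.* Since $\delta(-S)=\delta(S)$, we may assume $\eta\ge0$. Write $w=z+\eta$ and $p(w)=\det(w\,\mathrm{id}+B)$.

*Let $n=3$,* and let $s$ be the middle eigenvalue of $B$. Then $p(w)=w^3-3r^2w+s^3-3r^2s$. The inequality $p'(-s)\le0$ gives $|s|\le r$. Also
$$\delta(w\,\mathrm{id}+B)=p(w)\operatorname{sgn}(w+s)=|w+s|\,(w^2-sw+s^2-3r^2).$$
Denote the expectation of the last expression by $f(s)$. The function $\sigma(y)=\mathbb E\operatorname{sgn}(z+y)$ is odd and increasing, and $f'(s)=-3(r^2-s^2)\sigma(\eta+s)$. Hence
$$f(s)-f(r)\ge\int_s^r3(r^2-t^2)\sigma(t)\,dt=\int_{|s|}^r3(r^2-t^2)\sigma(t)\,dt\ge0 .$$
By (2), $f(r)=\Phi(\eta,r)$.

*Let $n=4$,* and let $w_1\le\dots\le w_4$ be the roots of $p$. Then $\delta(w\,\mathrm{id}+B)$ vanishes on $[w_2,w_3]$ and equals $p(w)$ elsewhere. Let $c\ge0$ be the maximum of $p$ on $[w_2,w_3]$, attained at $w=-s$. Then $\delta\ge p-c$ everywhere.

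We have $p'(-s)=0$ and $p''(-s)\le0$, including when $w_2=w_3$. Since $p$ is $w^4-6r^2w^2$ plus an affine function, it follows that $|s|\le r$ and
$$p(w)-c=w^4-6r^2w^2+(4s^3-12r^2s)\,w+(3s^4-6r^2s^2).$$
The two coefficients in parentheses are at least $-8r^3$ and $-3r^4$. As $\mathbb Ew\ge0$,
$$\mathbb E\,\delta\ge\mathbb E[w^4-6r^2w^2-8r^3w-3r^4]=\mathbb E[(w-3r)(w+r)^3]=\Phi(\eta,r).\qquad\square$$

At a point of $M$, put
$$\eta_0=\frac{|H|}n,\qquad r_0=\frac{|\mathring h|}{\sqrt{n(n-1)}},\qquad\lambda=\eta_0+r_0,\qquad\mu=\eta_0-(n-1)r_0 .$$
Solving a quadratic inequality for $r_0$ shows that (1) is equivalent to
$$1+\lambda\mu=1+\eta_0^2-(n-2)\eta_0r_0-(n-1)r_0^2>0.\tag{3}$$
Note also that $|h|^2=(n-1)\lambda^2+\mu^2\ge2\sqrt{n-1}\,|\lambda\mu|$. So $|h|^2<2\sqrt{n-1}$ implies (3) directly.

**Lemma 3.** *Let $\xi$ be a standard Gaussian vector in the normal space of $M$ in $\mathbb S^{n+q}$, independent of $z$. If (3) holds, then $\mathbb E\,\delta(z\,\mathrm{id}+\langle h,\xi\rangle)>0$.*

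*Proof.* Write $\langle H,\xi\rangle/n=\eta_0\zeta$, where $\zeta$ is the component of $\xi$ along a unit vector. In a suitable orthonormal normal basis,
$$r(\xi)^2:=\frac{|\langle\mathring h,\xi\rangle|^2}{n(n-1)}=r_0^2\sum_\alpha c_\alpha\xi_\alpha^2,\qquad c_\alpha\ge0,\quad\sum_\alpha c_\alpha=1 .$$

The function $m''(y)=n(n-1)\mathbb E|z+y|^{n-2}$ is even and convex, so it is nondecreasing for $y\ge0$. We have
$$\partial_s\bigl[\Phi(x,\sqrt s)\bigr]=-\tfrac12m''(x+\sqrt s),\qquad\partial_x\partial_r\Phi=-r\,m'''(x+r)\le0 .$$
The first identity shows that $\Phi(x,\sqrt s)$ is concave in $s$. With Lemma 2, this gives
$$\mathbb E\,\delta\ge\mathbb E\,\Phi(\eta_0|\zeta|,r(\xi))\ge\sum_\alpha c_\alpha\,\mathbb E\,\Phi(\eta_0|\zeta|,r_0|\xi_\alpha|).$$
The second shows that, for $x,y\ge0$,
$$\Phi(\eta_0x,r_0y)+\Phi(\eta_0y,r_0x)\ge\Phi(\eta_0x,r_0x)+\Phi(\eta_0y,r_0y).$$
The pairs $(\zeta,\xi_\alpha)$ and $(\xi_\alpha,\zeta)$ have the same law. Therefore $\mathbb E\,\delta\ge\mathbb E\,\Phi(\eta_0|\zeta|,r_0|\zeta|)$.

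Put $X=z+\mu\zeta$ and $Y=z+\lambda\zeta$. By (2) and the symmetry $(z,\zeta)\mapsto(-z,-\zeta)$, the last expectation equals
$$\mathbb E\bigl[XY|Y|^{n-2}\bigr]=\frac{1+\lambda\mu}{1+\lambda^2}\,\mathbb E|Y|^n>0 .$$
The equality holds because $X-\frac{1+\lambda\mu}{1+\lambda^2}Y$ is centered and independent of $Y$. $\square$

*Proof of Proposition 1 for $n=3,4$.* Let $v$ be a standard Gaussian vector in $\mathbb R^{n+q+1}$. Almost surely, $\langle F,v\rangle$ is a Morse function. Let $N_k$ be its number of critical points of index $k$.

At a critical point, $v=-zF+\xi$ with $\xi$ normal to $M$ in the sphere, and the Hessian is $z\,\mathrm{id}+\langle h,\xi\rangle$. The absolute value of its determinant is the Jacobian of the map $(x,v)\mapsto v$ on the Euclidean normal bundle. As in Chern–Lashof [CL], the area formula gives
$$\mathbb E[N_0-N_1+N_n-N_{n-1}]=(2\pi)^{-n/2}\int_M\mathbb E\,\delta(z\,\mathrm{id}+\langle h,\xi\rangle)>0 .$$

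After replacing $v$ by $-v$ if necessary, we obtain a Morse function with $N_1<N_0$. The one-skeleton of the associated CW complex is a connected graph with fewer edges than vertices. It is therefore a tree, and $\pi_1(M)=1$. $\square$

## 3. The algebraic inequality

Let $n\ge4$. For an orthonormal four-frame $e_1,\dots,e_4$, take the orthonormal tensors of [L, §4]:
$$\varphi_1=\tfrac12\operatorname{diag}(1,1,-1,-1,0,\dots,0),$$
$$\varphi_2=\tfrac12(e_1\odot e_4-e_2\odot e_3),\qquad\varphi_3=\tfrac12(e_1\odot e_3+e_2\odot e_4).$$
Here $x\odot y=x\otimes y+y\otimes x$. Let $\pi$ be the orthogonal projection onto their span. For a tuple $A=(A_\alpha)$ of traceless symmetric matrices, define
$$\psi(A)=\max_{\text{four-frames}}|\pi A|^2 .$$

The Gauss equation gives
$$\begin{aligned}&R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\\&\quad=4+\langle h_{11}+h_{22},h_{33}+h_{44}\rangle-|h_{13}+h_{24}|^2-|h_{14}-h_{23}|^2\\&\quad=4+\tfrac14|h_{11}+h_{22}+h_{33}+h_{44}|^2-|\pi\mathring h|^2 .\end{aligned}\tag{4}$$
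So $\psi(\mathring h)<4$ implies positive isotropic curvature.

Define
$$\mathcal N(A)_\alpha=\sum_\beta\langle A_\alpha,A_\beta\rangle A_\beta+\sum_\beta[A_\beta,[A_\beta,A_\alpha]].$$

**Proposition 4.** *Choose a frame attaining $\psi=\psi(A)$. Put $X=\pi A$, $Y=A-X$, $\rho=|Y|^2$ and $L=\psi+\theta\rho$, where $\frac16\le\theta\le1$. Then*
$$\langle\mathcal N(A),X+\theta Y\rangle\le L^2+2\rho L .$$

*Proof.*

**Step 1: block decomposition.** Identify $W=\operatorname{span}(e_1,\dots,e_4)$ with the quaternions, sending the frame to $1,i,j,k$. Let $I_1,I_2,I_3$ be left multiplication by $i,j,k$. For $x\in\mathbb R^3=\operatorname{Im}\mathbb H$, put $K(x)w=-wx$. Then $K(x)$ commutes with each $I_a$, and
$$K(x)K(y)=-\langle x,y\rangle\,\mathrm{id}_W+K(x\times y).$$
Extend these operators by zero on $W^\perp$.

Let $x$ run through an orthonormal basis of $\mathbb R^3$. The matrices $\frac12I_aK(x)$ then form an orthonormal basis of the traceless symmetric matrices on $W$. Those with $a=1$ span the image of $\pi$. The matrices $\frac12I_a$ and $\frac12K(x)$ form an orthonormal basis of $\mathfrak{so}(W)$. We have
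$$\bigl[\tfrac12I_aK(x),\tfrac12I_bK(y)\bigr]=\begin{cases}-\frac12K(x\times y),&a=b,\\-\frac12\langle x,y\rangle I_aI_b,&a\ne b.\end{cases}\tag{5}$$

Write $X_\alpha=\frac12I_1K(x_\alpha)$. Decompose $Y=U+V+D$ orthogonally, where
$$U_\alpha=\tfrac12I_2K(y_\alpha)+\tfrac12I_3K(y'_\alpha),\quad V_\alpha=\begin{pmatrix}0&v_\alpha\\v_\alpha^{\mathsf T}&0\end{pmatrix},\quad D_\alpha=\begin{pmatrix}d_\alpha\mathrm{id}_W&0\\0&D'_\alpha\end{pmatrix}.$$
Thus $|U|^2=|y|^2+|y'|^2$ and $|V|^2=2|v|^2$. From (5) and block multiplication we obtain three facts.

* $C(X)_{\alpha\beta}=-\frac12K(x_\alpha\times x_\beta)$.
* $C(X,Y)=C(X,U)+C(X,V)$. The first summand takes values in $\operatorname{span}(I_2,I_3)$, and the second is block off-diagonal. They are orthogonal to each other and to $C(X)$.
* The $W\times W$ block of $C(Y)_{\alpha\beta}$ is, up to a multiple of $I_1$,
$$-\tfrac12K(y_\alpha\times y_\beta+y'_\alpha\times y'_\beta)+v_\alpha v_\beta^{\mathsf T}-v_\beta v_\alpha^{\mathsf T}.\tag{6}$$

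The frame is maximizing, so $\sum_\alpha\langle X_\alpha,[S,A_\alpha]\rangle=0$ for every skew matrix $S$. Hence $\sum_\alpha[X_\alpha,Y_\alpha]=0$. In components,
$$\sum_\alpha\langle x_\alpha,y_\alpha\rangle=\sum_\alpha\langle x_\alpha,y'_\alpha\rangle=0,\qquad\sum_\alpha X_\alpha v_\alpha=0.\tag{7}$$

**Step 2: expansion.** The quantity to be estimated equals
$$\begin{aligned}&\langle G(X)+G(Y),\,G(X)+\theta G(Y)\rangle\\&+\bigl\langle C(X)+C(X,Y)+C(Y),\,C(X)+\tfrac{1+\theta}2C(X,Y)+\theta C(Y)\bigr\rangle .\end{aligned}$$
We have
$$|G(X)|^2+|C(X)|^2=\sum_{\alpha,\beta}\bigl(\langle x_\alpha,x_\beta\rangle^2+|x_\alpha\times x_\beta|^2\bigr)=\psi^2 .$$
Applying (F1) to $Y$ gives
$$\langle\mathcal N(A),X+\theta Y\rangle\le\psi^2+\tfrac32\theta\rho^2+(1+\theta)\mathcal B+\tfrac{1+3\theta}2\mathcal T,\tag{8}$$
where
$$\mathcal B=\langle G(X),G(Y)\rangle+\langle C(X),C(Y)\rangle+\tfrac12|C(X,Y)|^2,\qquad\mathcal T=\langle C(X,Y),C(Y)\rangle .$$

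**Step 3: the term $\mathcal B$.** By Step 1 there are no cross terms between $y,y',V,D$. So $\mathcal B=\mathcal B_y+\mathcal B_{y'}+\mathcal B_V+\mathcal B_D$.

*The contribution of $D$* is $\mathcal B_D=\langle G(X),G(D)\rangle\le\psi|D|^2$.

*For the contribution of $y$,* put $T_{\alpha\beta}=\langle x_\alpha,y_\beta\rangle$. Then $\operatorname{tr}T=0$ by (7), and
$$\mathcal B_y=\sum_{\alpha,\beta}\langle x_\alpha,x_\beta\rangle\langle y_\alpha,y_\beta\rangle+(\operatorname{tr}T)^2-\operatorname{tr}(T^2)+\tfrac12|T-T^{\mathsf T}|^2 .$$
We may append zero matrices to $A$ and make an orthogonal change in the index $\alpha$. By the singular value decomposition, we may thus assume $x_i=\sigma_if_i$ for $i\le3$ and $x_\alpha=0$ for $\alpha>3$. Here the $f_i$ are orthonormal, $\sigma_i\ge0$ and $\sum\sigma_i^2=\psi$.

Put $y_{i\alpha}=\langle f_i,y_\alpha\rangle$ and $E=\sum_{i\le3<\alpha}\sigma_i^2y_{i\alpha}^2$. Then
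$$\tfrac12|T-T^{\mathsf T}|^2=\sum_{i<j\le3}(\sigma_iy_{ij}-\sigma_jy_{ji})^2+E\le\psi|y|^2,$$
and
$$\begin{aligned}\mathcal B_y&=\sum_{\substack{i,j\le3\\i\ne j}}\bigl((\sigma_i^2+\sigma_j^2)y_{ij}^2-2\sigma_i\sigma_jy_{ij}y_{ji}\bigr)+E\\&\le\sum_{\substack{i,j\le3\\i\ne j}}(\sigma_i+\sigma_j)^2y_{ij}^2+E\le2\psi|y|^2 .\end{aligned}$$
The same estimates hold for $y'$. Therefore
$$\mathcal B_y+\mathcal B_{y'}\le2\psi|U|^2,\qquad|C(X,U)|^2\le2\psi|U|^2.\tag{9}$$

*For the contribution of $V$,* put $\kappa=\sum_{\alpha,\beta}\langle x_\alpha,x_\beta\rangle\langle v_\alpha,v_\beta\rangle$. This is the inner product of two Gram matrices, so $\kappa\ge0$. On $W$ we have $X_\alpha X_\beta+X_\beta X_\alpha=\frac12\langle x_\alpha,x_\beta\rangle\mathrm{id}_W$. By (7),
$$\sum_{\alpha,\beta}\langle v_\alpha,X_\alpha X_\beta v_\beta\rangle=0,\qquad\sum_{\alpha,\beta}\langle v_\alpha,X_\beta X_\alpha v_\beta\rangle=\frac\kappa2 .$$
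It follows that
$$\begin{aligned}\langle G(X),G(V)\rangle&=2\kappa,\\\langle C(X),C(V)\rangle&=2\sum_{\alpha,\beta}\langle v_\alpha,[X_\alpha,X_\beta]v_\beta\rangle=-\kappa,\\\tfrac12|C(X,V)|^2&=\sum_{\alpha,\beta}|X_\alpha v_\beta-X_\beta v_\alpha|^2=\tfrac12\psi|v|^2-\kappa .\end{aligned}$$
Put $\tau=\sqrt\psi\,|V|$. Then
$$\mathcal B_V=\tfrac14\tau^2,\qquad|C(X,V)|^2\le\tfrac12\tau^2.\tag{10}$$
Adding the contributions gives
$$\mathcal B\le2\psi\rho-\tfrac74\tau^2.\tag{11}$$

**Step 4: the term $\mathcal T$.** By (10) and (F1),
$$\langle C(X,V),C(Y)\rangle\le\tfrac{\sqrt3}2\tau\rho .$$

By (6), the component of $C(Y)_{\alpha\beta}$ along $\frac12I_a$, for $a=2,3$, is $\langle v_\alpha,I_av_\beta\rangle$. The matrices $I_2v_\beta$ and $I_3v_\beta$ are orthogonal and have norm $|v_\beta|$. By Bessel's inequality, the squares of all these components sum to at most $|v|^4=\frac14|V|^4$. Using (9) and $|U||V|\le\rho/2$, we get
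$$\langle C(X,U),C(Y)\rangle\le\sqrt{2\psi}\,|U|\cdot\tfrac12|V|^2\le\tfrac{\sqrt2}4\tau\rho .$$
Since $\frac{\sqrt3}2+\frac{\sqrt2}4<\frac54$, we conclude that $\mathcal T\le\frac54\tau\rho$.

**Step 5: conclusion.** We have $L^2+2\rho L=\psi^2+2(1+\theta)\psi\rho+(\theta^2+2\theta)\rho^2$. By (8), (11) and Step 4,
$$L^2+2\rho L-\langle\mathcal N(A),X+\theta Y\rangle\ge\tfrac74(1+\theta)\tau^2-\tfrac58(1+3\theta)\tau\rho+\tfrac12\theta(1+2\theta)\rho^2 .$$
This quadratic form in $(\tau,\rho)$ is nonnegative provided that
$$224\,\theta(1+\theta)(1+2\theta)-25(1+3\theta)^2=448\theta^3+447\theta^2+74\theta-25\ge0 .$$
The polynomial is increasing for $\theta\geq0$. At $\theta=\frac16$ it exceeds $2+12+12-25>0$. $\square$

## 4. Proofs of Theorems B and A

Along mean curvature flow, write $A=\mathring h$ and $u=|H|^2/n$, so that $|h|^2=|A|^2+u$. The traceless part and the trace of (F2) are
$$\begin{aligned}(\nabla_t-\Delta)A_\alpha&=\mathcal N(A)_\alpha+\tfrac1nH_\alpha\sum_\beta H_\beta A_\beta-nA_\alpha,\\(\nabla_t-\Delta)H_\alpha&=\sum_\beta\langle h_\alpha,h_\beta\rangle H_\beta+nH_\alpha .\end{aligned}\tag{12}$$

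For $0<\Lambda<n$, define functions $a,b,\theta$ of $t\geq 0$ by
$$na-1=\Bigl(\frac n\Lambda-1\Bigr)e^{2nt},\qquad nb+1=\Bigl(\frac n\Lambda+1\Bigr)e^{-2nt},\qquad\theta=1-2\log\frac{n-1/a}{n-\Lambda}.$$
They satisfy $a(0)=b(0)=1/\Lambda$, $\theta(0)=1$, and
$$a'=2(na-1),\qquad b'=-2(nb+1),\qquad\theta'=-\frac4a,\tag{13}$$
$$(na-1)(nb+1)=\frac{n^2}{\Lambda^2}-1.\tag{14}$$
The function $a$ increases to infinity, while $b$ and $\theta$ decrease.

### Proof of Theorem B

We may assume $\Lambda\ge4$. Note that $\Lambda<2\sqrt n<n$.

Consider the time at which $a=\frac14$. By (14) and $\Lambda^2<4n$, we have $b>0$ at that time. The bound $\Lambda\le(n+8)/3$ gives, at the same time,
$$\theta=1-2\log\frac{n-4}{n-\Lambda}\ge1-2\log\tfrac32>\tfrac16 .$$
We can therefore fix a slightly later time $t_1$ such that
$$a(t_1)>\tfrac14,\qquad\text{and}\qquad b>0,\quad\tfrac16\le\theta\le1\quad\text{on }[0,t_1].$$

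Put $\psi=\psi(A)$, $\rho=|A|^2-\psi$, $L=\psi+\theta\rho$, and
$$f=aL+bu .$$
The function $f$ is continuous, and $f=|h|^2/\Lambda\le1$ at $t=0$. We claim that $f\le1$ as long as $t\le t_1$ and the flow exists.

Fix $(x_0,t_0)$ and a maximizing four-frame there. Extend the frame by parallel transport along radial geodesics at time $t_0$, and then by $\nabla_t$-parallel transport. The corresponding projection satisfies $\nabla\pi=0$, $\Delta\pi=0$ and $\nabla_t\pi=0$ at $(x_0,t_0)$. The smooth local function
$$\tilde f=a\bigl((1-\theta)|\pi A|^2+\theta|A|^2\bigr)+bu$$
satisfies $\tilde f\le f$, with equality at $(x_0,t_0)$.

Since $\tilde f$ is a nonnegative quadratic form in $h$, the gradient terms in $(\partial_t-\Delta)\tilde f$ are nonpositive at this point. With $X,Y$ as in Proposition 4, Cauchy–Schwarz gives
$$\frac1n\Bigl|\sum_\alpha H_\alpha X_\alpha\Bigr|^2+\frac\theta n\Bigl|\sum_\alpha H_\alpha Y_\alpha\Bigr|^2\le uL,$$
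$$\frac1n\Bigl|\sum_\alpha H_\alpha h_\alpha\Bigr|^2\le u|h|^2\le u(L+2\rho+u).$$
Combining these with (12), (13) and Proposition 4, we obtain at $(x_0,t_0)$
$$\begin{aligned}\tfrac12(\partial_t-\Delta)\tilde f&\le aL(L+2\rho+u-n)+bu(L+2\rho+u+n)\\&\qquad+(na-1)L-(nb+1)u-2\rho\\&=(L+2\rho+u)(f-1).\end{aligned}\tag{15}$$

Consider a compact interval $[0,t']\subset[0,t_1]$ on which the flow is smooth, and choose $c>2\max(L+2\rho+u)$ there. Suppose that $e^{-ct}(f-1)$ has a positive maximum, attained at $(x_0,t_0)$. Then $t_0>0$, and $e^{-ct}(\tilde f-1)$ has a local maximum at the same point. Hence $(\partial_t-\Delta)\tilde f\ge c(f-1)$ there. This contradicts (15) and proves the claim.

The claim gives $|h|^2\le6L+u\le6\Lambda+1/b(t_1)$. By (F2), the flow exists beyond $t_1$. At time $t_1$,
$$\psi\le L\le1/a(t_1)<4 .$$
By (4), the induced metric has positive isotropic curvature. $\square$

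### Proof of Theorem A

By Proposition 1, $M$ is simply connected.

If $n\ge5$, apply Theorem B with $\Lambda=2\sqrt{n-1}$, and then (F3).

If $n=4$, then $\psi\le|h|^2<2\sqrt3<4$. So (4) and (F3) apply directly.

Let $n=3$ and assume (1). For a unit vector $e$, tracelessness gives $|\mathring h(e,\cdot)|^2\le\frac23|\mathring h|^2=4r_0^2$. By the Gauss equation and (3),
$$\operatorname{Ric}(e,e)=2(1+\eta_0^2)+\tfrac13\langle H,\mathring h(e,e)\rangle-|\mathring h(e,\cdot)|^2\ge2(1+\lambda\mu)>0 .$$
By Hamilton [H1], a closed simply connected three-manifold with positive Ricci curvature is diffeomorphic to $S^3$. $\square$

## 5. Proof of Theorem C

Huisken [Hu] proved the conclusion of Theorem C for $n\ge3$ under the hypothesis
$$|h|^2<\frac{|H|^2}{n-1}+2.\tag{16}$$
It suffices to show that (16) holds at some time. By Proposition 1, $M$ is two-sided.

Choose $\Lambda$ with $\max|h|^2<\Lambda<2\sqrt{n-1}$ at $t=0$, and define $a,b$ as in Section 4. The constant in (14) exceeds $\frac{(n-2)^2}{4(n-1)}$, which is the value of $\frac{(1-\varepsilon)^2}{4\varepsilon}$ at $\varepsilon=\frac1{n-1}$. So it also exceeds $\frac{(1-\varepsilon)^2}{4\varepsilon}$ for some $0<\varepsilon<\frac1{n-1}$. The arithmetic–geometric mean inequality gives
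$$\varepsilon(na-1)+(nb+1)\ge1-\varepsilon .$$
That is, $b\ge-\varepsilon a$ for all $t\geq0$.

In codimension one, $\mathcal N(A)=|A|^2A$. For $f=a|A|^2+bu$, equations (12) and (13) give
$$\tfrac12(\partial_t-\Delta)f=-a|\nabla A|^2-\tfrac bn|\nabla H|^2+|h|^2(f-1).$$
Huisken's inequality $|\nabla h|^2\ge\frac3{n+2}|\nabla H|^2$ (see [AB]) implies
$$|\nabla A|^2\ge\frac{2(n-1)}{n(n+2)}|\nabla H|^2\ge\frac\varepsilon n|\nabla H|^2 .$$
So the gradient terms have nonpositive sum, and $f\le1$ by the maximum principle. Consequently
$$|h|^2\le k|H|^2+\frac1{a(t)},\qquad k=\frac{1+\varepsilon}n<\frac1{n-1}.\tag{17}$$

If the flow exists for all time, then $a(t)\to\infty$, and (16) eventually holds.

Otherwise, rescale parabolically at points $(x_j,t_j)$ with $|h|(x_j,t_j)=\max_{t\le t_j}|h|\to\infty$. A subsequence converges smoothly, in the pointed sense, to a complete connected ancient flow in $\mathbb R^{n+1}$. The limit has $|h|\le1$, with equality at the base point at time $0$. By (17), it satisfies $|h|^2\le k|H|^2$.

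Since $k<\frac1{n-1}$, at each point of the limit the principal curvatures either all vanish, or have one sign and uniformly bounded ratios. Thus the time slices near $t=0$ have nonnegative sectional curvature, positive at the base point. By Sacksteder's theorem [S], such complete hypersurfaces are convex. The strong maximum principle for $H$ then shows that the slice at $t=0$ is strictly convex.

By Hamilton [H2], a complete strictly convex hypersurface with uniformly pinched principal curvatures is compact. The convergence at time $0$ therefore takes place on all of $M$. Hence $|h|^2<|H|^2/(n-1)$ everywhere at time $t_j$, for large $j$, and (16) holds. $\square$
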